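\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Symbolic powers of edge ideals of unicyclic graphs]{An elementary proof of Minh's conjecture for unicyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seyed Fakhari proved that $\reg(I(G)^{(s)})=\reg(I(G)^s)$ for every unicyclic graph $G$ and every $s\geq 1$. We give a short, self-contained proof of this theorem. It bounds the regularity of $I(G)^{(s)}/I(G)^s$ by an induction on leaves, and it does not require the regularity of either power to be computed.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Fix a field $\mathbb{K}$ and a finite simple graph $G$, and let $S$ be the polynomial ring over $\mathbb{K}$ whose variables are the vertices of $G$. The products $xy$ of adjacent vertices generate the {\it edge ideal} $I(G)$. We are concerned with the Castelnuovo--Mumford regularity of its powers. For a finitely generated graded $S$-module $M$ with graded Betti numbers $\beta_{i,j}(M)$, this is the largest value of $j-i$ with $\beta_{i,j}(M)\neq 0$. We write it as $\reg(M)$ and put $\reg(0)=-\infty$.

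Minh conjectured that passing from the ordinary power $I(G)^s$ to the symbolic power $I(G)^{(s)}$ never changes the regularity:
\[
\reg(I(G)^{(s)})=\reg(I(G)^s)\qquad\text{for all } s\geq 1. \tag{$\dagger$} \label{dag}
\]
For bipartite graphs the two ideals coincide \cite[Theorem 5.9]{svv}. Gu, H\`a, O'Rourke and Skelton \cite{ghos} settled odd cycles, and Jayanthan and Kumar \cite{jk} settled certain unicyclic graphs. Seyed Fakhari \cite[Theorem 3.9]{sf} then proved (\ref{dag}) for all unicyclic graphs. His argument passes through ideals of the form $I(H_1)^{(s)}+I(H_2)$. It relies on the computation of $\reg(I(G)^s)$ for forests \cite{bht} and for unicyclic graphs \cite{abs}, on the classification of unicyclic graphs by regularity \cite{abs}, on the case of odd cycles, and on formulas for powers of sums of ideals.

The full conjecture has recently been proved by Chen and Hu \cite{ch}, by Chau, Roy and Saha \cite{crs}, and by Dupont Garc\'ia \cite{d}. All three proofs bound the regularity of the {\it discrepancy module}
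$$D_s(G)=I(G)^{(s)}/I(G)^s,$$
which was studied by H\`a and Minh \cite{hm}. Chen and Hu filter this module by means of optimal fractional vertex covers. They use linear programming duality, half-integrality, the Tutte--Berge formula, Banerjee's ordering of the generators of powers, and a regularity bound for colon ideals of symbolic powers. The other two proofs combine local cohomology with the Gallai--Edmonds theorem or the Tutte--Berge formula.

In this paper we show that the unicyclic case, Theorem \ref{main}, needs none of these tools. We borrow from \cite{ch, crs, d} the idea of bounding $\reg(D_s(G))$, and we prove in Proposition \ref{bound} that
$$\reg(D_s(G))\leq 2s+\nu(G)-2,$$
where $\nu(G)$ is the induced matching number. This inequality can also be deduced from \cite[Theorem 1.1]{d}; our contribution is its proof. Sorting monomials by their divisibility near a leaf gives a filtration of $D_s(G)$ whose factors are again discrepancy modules. The resulting induction stops at a cycle with pendant edges, where an exchange between two vertex covers shows that $D_s(G)$ vanishes in degrees $\geq 2s$. The only outside input is textbook commutative algebra. The few known lemmas that we need are attributed where they appear and are proved again.

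\section{Preliminaries} \label{sec2}

This section fixes the notation and collects the general facts used in Section \ref{sec3}.

Graphs need not be connected, and {\it unicyclic} means having exactly one cycle. We write $S_G=\mathbb{K}[V(G)]$ and regard each edge as a monomial of $S_G$. A {\it leaf} is a vertex with exactly one neighbor, and an edge containing a leaf is {\it pendant}. For $U\subseteq V(G)$, we write $G\setminus U$ for the subgraph induced on $V(G)\setminus U$. A {\it vertex cover} is a set of vertices meeting every edge. An {\it induced matching} is a set of pairwise disjoint edges whose endpoints span no other edge, and $\nu(G)$ is the largest size of such a set. Note that $\nu(H)\leq\nu(G)$ for every induced subgraph $H$ of $G$.

For a monomial $u$ and a set $A\subseteq V(G)$, let $\deg_A(u)$ be the total degree of $u$ in the variables of $A$. The symbolic power $I(G)^{(s)}$ is the intersection of the ideals $(A)^s$, where $A$ ranges over the minimal vertex covers of $G$ \cite[Proposition 1.4.4]{hh}. Hence
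\begin{align*}
u\in I(G)^s &\iff u \text{ is divisible by a product of $s$ edges},\\
u\in I(G)^{(s)} &\iff \deg_A(u)\geq s \text{ for every vertex cover } A,
\end{align*}
and in the second line it suffices to test minimal covers. For $s=0$ both ideals are $S_G$. These criteria have two immediate consequences.

\begin{enumerate}
\item[(M1)] If $H$ is an induced subgraph of $G$, then $I(G)^s\cap S_H=I(H)^s$ and $I(G)^{(s)}\cap S_H=I(H)^{(s)}$. Indeed, a cover of $G$ restricts to a cover of $H$, and a cover of $H$ extends to a cover of $G$ by adding all vertices outside $H$.
\item[(M2)] The exponent of an isolated vertex in $u$ has no effect on whether $u$ lies in either ideal.
\end{enumerate}

Let $\mathcal{B}_s(G)$ be the set of monomials in $I(G)^{(s)}\setminus I(G)^s$. It is a $\mathbb{K}$-basis of $D_s(G)$. A variable $z$ sends $u\in\mathcal{B}_s(G)$ to $zu$ if $zu\in \mathcal{B}_s(G)$, and to zero otherwise.

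We use three standard properties of the regularity of finitely generated graded modules over a polynomial ring $R$; see \cite[Corollary 20.19]{e1} and \cite[Chapter 4]{e2}.

\begin{enumerate}
\item[(R1)] If $0\to M'\to M\to M''\to 0$ is exact, then
\begin{align*}
\reg(M)&\leq\max\{\reg(M'),\reg(M'')\},\\
\reg(M'')&\leq\max\{\reg(M),\reg(M')-1\}.
\end{align*}
\item[(R2)] If $M$ vanishes in all degrees greater than $d$, then $\reg(M)\leq d$.
\item[(R3)] For a new variable $z$, the $R[z]$-modules $M\otimes_{\mathbb{K}}\mathbb{K}[z]$ and $M$ (with $z$ acting as zero) have the same regularity as the $R$-module $M$.
\end{enumerate}

Finally, we need the lower bound of \cite[Theorem 4.6]{ghos}.

\begin{lem} \label{lower}
If a graph $G$ has an edge, then for every $s\geq 1$,
$$\reg(S_G/I(G)^{(s)})\geq 2s+\nu(G)-2.$$
\end{lem}

\begin{proof}
Let $H$ be the subgraph formed by an induced matching $e_1,\ldots,e_\nu$ with $\nu=\nu(G)$. By (M1), the Koszul complexes of $S_G/I(G)^{(s)}$ and $S_H/I(H)^{(s)}$ agree in every multidegree supported on $V(H)$. So the Betti numbers of the first module are at least those of the second. Since $e_1,\ldots,e_\nu$ is a regular sequence, $I(H)^{(s)}=I(H)^s$, and the minimal resolution of this ideal is obtained from the linear resolution of $(t_1,\ldots,t_\nu)^s\subseteq\mathbb{K}[t_1,\ldots,t_\nu]$ by substituting $e_i$ for $t_i$. Thus $\beta_{\nu,\,2(s+\nu-1)}(S_H/I(H)^s)\neq 0$, which gives the bound.
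\end{proof}

\section{Main results} \label{sec3}

We first prove three lemmas about removing an edge from a monomial. They lead to the bound on $\reg(D_s(G))$ in Proposition \ref{bound}, from which Theorem \ref{main} follows at once. The two parts of the first lemma are \cite[Lemma 2.10]{m} and \cite[Lemma 3.3]{sf}.

\begin{lem} \label{leaf}
Let $e$ be a pendant edge of a graph $G$, let $u$ be a monomial, and let $s\geq 1$. Then
\begin{enumerate}
\item[(i)] $eu\in I(G)^s$ if and only if $u\in I(G)^{s-1}$;
\item[(ii)] $eu\in I(G)^{(s)}$ if and only if $u\in I(G)^{(s-1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $e=xy$ with $x$ a leaf. Suppose that a product of $s$ edges divides $eu$. If $e$ is one of the factors, cancel it. If not, the product does not involve $x$, so it divides $yu$; in that case drop one factor, choosing one that contains $y$ if possible. Either way, the remaining $s-1$ edges have product dividing $u$. The converse in (i) is clear.

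A minimal vertex cover $A$ contains exactly one of $x$ and $y$, so $\deg_A(eu)=\deg_A(u)+1$. This proves (ii).
\end{proof}

A cycle has no pendant edge, but the next lemma supplies a substitute in large degree. Recombining two covers into smaller ones is in the spirit of Lov\'asz's proof of K\H{o}nig's theorem \cite{l}.

\begin{lem} \label{cycle}
Let $C$ be a cycle and let $s\geq 1$. Suppose that a monomial $u\in I(C)^{(s)}$ is divisible by every vertex of $C$ and has degree at least $2s$. Then $u/e\in I(C)^{(s-1)}$ for some edge $e$ of $C$.
\end{lem}

\begin{proof}
List the vertices in cyclic order as $y,x_1,\ldots,x_k$, and let $a\geq 1$ be the exponent of $y$ in $u$. Suppose that neither $yx_1$ nor $yx_k$ has the required property. Then some vertex cover $A$ satisfies $\deg_A(u/(yx_1))\leq s-2$. Since $\deg_A(u)\geq s$, this forces $y,x_1\in A$ and $\deg_A(u)=s$. In the same way, there is a vertex cover $B$ with $y,x_k\in B$ and $\deg_B(u)=s$. Now
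$$\deg_{A\cup B}(u)\leq 2s-a<\deg(u),$$
so some vertex $x_j$ lies in neither $A$ nor $B$. Necessarily $1<j<k$. Put $P=\{x_1,\ldots,x_{j-1}\}$ and $Q=\{x_{j+1},\ldots,x_k\}$, and define
$$A'=(A\cap P)\cup(B\cap Q),\qquad B'=(B\cap P)\cup(A\cap Q)\cup\{y\}.$$
As $x_j\notin A\cup B$, each of $A\cap P$ and $B\cap P$ covers the path $x_1,\ldots,x_j$, and each of $A\cap Q$ and $B\cap Q$ covers the path $x_j,\ldots,x_k$. The remaining edges $yx_1$ and $yx_k$ are covered by $x_1,x_k\in A'$ and by $y\in B'$. Hence $A'$ and $B'$ are vertex covers of $C$, and
$$2s\leq\deg_{A'}(u)+\deg_{B'}(u)=\deg_A(u)+\deg_B(u)-a<2s,$$
a contradiction.
\end{proof}

The following statement goes back to \cite{jkv} for odd cycles. In the form below it occurs in the proof of \cite[Lemma 3.4]{sf}, where it is derived from a decomposition of $I(G)^{(s)}$ given in \cite{ghos}; see also \cite{jk}. We obtain it directly from the two preceding lemmas.

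\begin{lem} \label{base}
Let $G$ be a unicyclic graph in which every vertex lies on the cycle $C$ or has a neighbor on $C$. Then for every $s\geq 0$, the module $D_s(G)$ vanishes in degrees $\geq 2s$.
\end{lem}

\begin{proof}
Since $C$ is the only cycle, it has no chord, and every vertex outside $C$ is a leaf attached to $C$. We show by induction on $s$ that each monomial $u\in I(G)^{(s)}$ with $\deg(u)\geq 2s$ lies in $I(G)^s$. This is trivial for $s=0$, so let $s\geq 1$.

Let $H$ be the subgraph induced on the variables dividing $u$. By (M1), $u\in I(H)^{(s)}$, and in particular $H$ has an edge. If $H$ has a pendant edge $e$, then $u/e\in I(H)^{(s-1)}$ by Lemma \ref{leaf}. Otherwise $H$ is not a forest, so it contains $C$. Any further vertex would be a leaf of $H$, so $H=C$, and Lemma \ref{cycle} gives an edge $e$ with $u/e\in I(H)^{(s-1)}$.

In both cases $u/e$ lies in $I(G)^{(s-1)}$ and has degree at least $2(s-1)$. By induction $u/e\in I(G)^{s-1}$, and therefore $u\in I(G)^s$.
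\end{proof}

We now come to the key estimate. Forests are included so that the class of graphs is closed under deleting vertices.

\begin{prop} \label{bound}
Let $G$ be a graph with at most one cycle. Then for every $s\geq 0$,
$$\reg(D_s(G))\leq 2s+\nu(G)-2.$$
\end{prop}

\begin{proof}
We argue by induction on $s+|V(G)|$. If $s=0$ or $G$ has no edge, then $D_s(G)=0$. If $z$ is an isolated vertex, then $D_s(G)\cong D_s(G\setminus\{z\})\otimes_{\mathbb{K}}\mathbb{K}[z]$ by (M2), and we conclude by (R3) and induction. So assume that $s\geq 1$, that $\nu(G)\geq 1$, and that $G$ has no isolated vertex.

\vspace{0.3cm}
{\bf Case 1.} Suppose that $G$ has a cycle and that every vertex lies on it or has a neighbor on it. By Lemma \ref{base} and (R2),
$$\reg(D_s(G))\leq 2s-1\leq 2s+\nu(G)-2.$$

\vspace{0.3cm}
{\bf Case 2.} Otherwise, some component of $G$ is a tree, or some component contains the cycle together with a vertex at distance at least two from it. Choose such a component. Take as its root any one vertex in the first situation, and the whole cycle in the second. Let $x_1$ be a vertex of this component farthest from the root. Then $x_1$ is a leaf, and its neighbor $y$ is not on a cycle. At most one neighbor of $y$ is closer to the root than $y$ is. The others are as far from the root as $x_1$, so they are leaves. We can therefore list the neighbors of $y$ as $x_1,\ldots,x_k$ in such a way that $x_1,\ldots,x_{k-1}$ are leaves. Put
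$$G_i=G\setminus\{x_1,\ldots,x_{i-1}\}\qquad (1\leq i\leq k+1).$$
For $i\leq k$, the edge $yx_i$ is pendant in $G_i$: the vertex $x_i$ is a leaf if $i<k$, and $y$ is a leaf of $G_k$. In $G_{k+1}$ the vertex $y$ is isolated. Adding the edge $yx_1$ to an induced matching of $G_{k+1}$ gives an induced matching of $G$, so
\begin{equation} \label{drop}
\nu(G_{k+1})\leq\nu(G)-1.
\end{equation}

For $0\leq i\leq k$, let $M_i$ be the span of the monomials in $\mathcal{B}_s(G)$ that are divisible by at least one of $yx_1,\ldots,yx_i$. Let $M_{k+1}$ be the span of those divisible by $y$. These are graded submodules
$$0=M_0\subseteq M_1\subseteq\cdots\subseteq M_{k+1}\subseteq D_s(G).$$
We claim that
\begin{align}
M_i/M_{i-1}&\cong D_{s-1}(G_i)(-2)\qquad(1\leq i\leq k), \label{f1}\\
M_{k+1}/M_k&\cong D_s(G_{k+1})(-1), \label{f2}\\
D_s(G)/M_{k+1}&\cong D_s(G\setminus\{y\}), \label{f3}
\end{align}
where the deleted vertices act as zero on the right-hand sides.

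For $i\leq k$, a basis of $M_i/M_{i-1}$ consists of the monomials in $\mathcal{B}_s(G)$ that are divisible by $yx_i$ and by none of $x_1,\ldots,x_{i-1}$. By (M1), these are the members of $\mathcal{B}_s(G_i)$ divisible by $yx_i$. By Lemma \ref{leaf}, they are exactly the products $yx_iu$ with $u\in\mathcal{B}_{s-1}(G_i)$. Similarly, a basis of $M_{k+1}/M_k$ consists of the members of $\mathcal{B}_s(G_{k+1})$ divisible by $y$. By (M2), these are the products $yu$ with $u\in\mathcal{B}_s(G_{k+1})$. Finally, $D_s(G)/M_{k+1}$ has basis $\mathcal{B}_s(G\setminus\{y\})$ by (M1). In each of the three factors the deleted variables act as zero. Any other variable acts on both sides by multiplying a basis monomial, with result zero exactly when the product leaves the basis. So these bijections of bases are module isomorphisms, which proves the claim.

We apply the induction hypothesis and (R3) to each factor. The modules in (\ref{f1}), (\ref{f2}) and (\ref{f3}) have regularity at most
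$$2s+\nu(G_i)-2,\qquad 2s+\nu(G_{k+1})-1,\qquad 2s+\nu(G\setminus\{y\})-2,$$
respectively. In view of (\ref{drop}), none of these numbers exceeds $2s+\nu(G)-2$. By (R1), the same bound holds for $D_s(G)$.
\end{proof}

It remains to compare this upper bound with the lower bound of Lemma \ref{lower}, following the last step of \cite{ch} and \cite{crs}.

\begin{thm} \label{main}
If $G$ is a unicyclic graph and $s\geq 1$, then
$$\reg(I(G)^{(s)})=\reg(I(G)^s).$$
\end{thm}

\begin{proof}
Put $p=\reg(S_G/I(G)^s)$ and $q=\reg(S_G/I(G)^{(s)})$. Proposition \ref{bound} and Lemma \ref{lower} give $\reg(D_s(G))\leq q$. Applying (R1) to the exact sequence
$$0\longrightarrow D_s(G)\longrightarrow S_G/I(G)^s\longrightarrow S_G/I(G)^{(s)}\longrightarrow 0,$$
we obtain $p\leq q$ and $q\leq\max\{p,q-1\}$. Hence $p=q$, and both ideals have regularity $q+1$.
\end{proof}

\end{document}
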